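\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathbf{OPT}}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}

\title{Direct Sums Fail for Static Data Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that static data structures do not obey a direct sum theorem. Hu, Liang, Yu, Zhang and Zhou found that a data structure can become smaller when it is stored together with an unrelated array. They conjectured that joint storage offers no other saving, so that the \emph{augmented redundancies} of independent problems add up.

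We refute this conjecture in the cell-probe model, by the largest possible factor. For parameters $k,r=N^{\Theta(1)}$, we give a problem with $N$ queries such that
\begin{itemize}
\item one copy needs $(1-o(1))r$ bits of redundancy, even with an augmented array and $N^{\Omega(1)}$ adaptive word probes per query, and
\item $k$ independent copies can be stored with $r$ bits of redundancy \emph{in total}, and three non-adaptive bit probes per query.
\end{itemize}
We also show that \emph{every} linear problem can be mass-produced. If it has $n$ input bits and $m=n^{O(1)}$ queries, then for any $\beta\in[0,1]$, polynomially many copies can be stored in $O(m^{\beta}n^{1-\beta+\eps})$ bits each with $O(n^{1-\beta+\eps})$ probes per query. In the bit-probe model, this gives a problem whose redundancy falls from $N^{1-\eps}$ for one copy to $N^{\eps}$ per copy for many.
\end{abstract}

\section{Introduction}

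A \defn{static data structure problem} consists of a finite set $\X$ of inputs and a list of queries about the input. Encoding an input takes at least $\OPT:=\log|\X|$ bits, and the space a data structure uses beyond this is its \defn{redundancy}. Large data structures are usually assembled from many small ones, which raises the \defn{direct sum} question. Suppose $k$ independent inputs are stored together, and each query concerns just one of them. Can we do better than storing them side by side?

One kind of saving is known. Hu, Liang, Yu, Zhang and Zhou~\cite{HLYZZ25} built a constant-time dictionary with polylogarithmic redundancy in the cell-probe model, improving on~\cite{Pat08,Yu20}. Their key step is to encode a retrieval structure jointly with a plain array. It was later shown that retrieval cannot reach the same bounds without the array~\cite{HKLYZZ25}. To account for this effect, \cite{HLYZZ25} defined the \defn{augmented redundancy} of a problem: the least redundancy with which it can be stored together with an independent array. The array must be recoverable from the memory, but need not support fast access. They conjectured that this quantity satisfies a direct sum theorem.

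\begin{conjecture}[{\cite[Conjecture 6.1]{HLYZZ25}}]\label{conj}
Let $D_1,\dots,D_k$ be independent problems, and let $R_i$ be the augmented redundancy of $D_i$ at query time $t_i$. Then every joint data structure with query time $O(t_i)$ for each $D_i$ has augmented redundancy $\Omega(R_1+\dots+R_k)$.
\end{conjecture}

At equal query times, the joint redundancy is at least $\max_i R_i$, because the other inputs can play the role of the array. Our main result is that this trivial bound can be tight, even when all $k$ problems are the same.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that for all integers $k\ge2$, $T\ge1$ and $r\ge2$ with $r\ge CkT\log r$, there is a problem $D$ with $N\in[r^7,r^8]$ one-bit queries and the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $k$ independent copies of $D$ can be stored in $k\cdot\OPT+r$ bits, so that every query makes at most three non-adaptive bit probes.
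\item Every data structure for one copy of $D$ whose queries make at most $T$ adaptive bit probes has redundancy at least $r-CkT\log r$, even with an augmented array of any length.
\end{enumerate}
\end{theorem}

Since $t$ probes to $w$-bit words read only $tw$ bits, part (b) applies to the cell-probe model with the usual word size $w=\Theta(\log N)$. Two choices of parameters show the size of the gap.
\begin{itemize}
\item Take $T=k$ and $r=k^3$. Then $k$ copies together cost only $1+o(1)$ times the redundancy of one, so Conjecture~\ref{conj} fails by a factor of $(1-o(1))k$. In terms of time, a budget of $r/2$ redundant bits per copy forces $N^{\Omega(1)}$ word probes for one copy, and allows three probes for $k$ copies.
\item Take $T=\lceil\log^3k\rceil$ and $r=k\lceil\log^5k\rceil$. At constant query time, one copy needs $N^{\Omega(1)}$ redundant bits, while $k$ copies need $O(\log^5N)$ bits each.
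\end{itemize}
The saving does not come from sharing lookup tables or hash functions. The lower bound allows both for free.

The problem in Theorem~\ref{thm:main} is designed for the purpose. Our second result shows that savings from joint storage are also generic. A matrix $M\in\F_2^{m\times n}$ defines a \defn{linear problem}: the input is $x\in\F_2^n$, and query $q$ asks for $\langle M_q,x\rangle$. A \defn{linear data structure} stores linear functions of its input, and answers each query by adding stored bits at fixed addresses. The two trivial solutions use $n$ bits and $n$ probes, or $m$ bits and one probe. With many copies, we can interpolate between them.

\begin{theorem}\label{thm:mass}
For all constants $c\ge1$, $\beta\in[0,1]$ and $\eps>0$ there is a constant $K$ such that the following holds. Let $2\le n\le m\le n^c$, let $M\in\F_2^{m\times n}$, and let $k\ge n^K$. Then $k$ independent copies of the linear problem $M$ have a linear data structure with $O(m^\beta n^{1-\beta+\eps})$ bits per copy and $O(n^{1-\beta+\eps})$ probes per query.
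\end{theorem}

No linear data structure can do this for a single copy of a typical matrix. One with $S$ bits and $t$ probes is a factorization of $M$, and there are at most $(S+1)^{mt}2^{Sn}$ such factorizations. So almost every $M$ requires $S>m/2$ or $t=\Omega(n/\log m)$. For many copies, Theorem~\ref{thm:mass} gives, for instance, space about $\sqrt{mn}$ with time about $\sqrt n$.

We can turn this into a separation against arbitrary bit-probe data structures, in which the redundancy changes by almost the entire size of the problem.

\begin{theorem}\label{thm:gap}
For every $\eps\in(0,1)$ there is $\delta>0$ such that for infinitely many $N$, some problem with $N$ one-bit queries has the following properties. One copy has augmented redundancy at least $N^{1-\eps}$ for $\delta\log N$ adaptive bit probes. Polynomially many copies can be stored with redundancy at most $N^\eps$ per copy and three non-adaptive bit probes.
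\end{theorem}

The problems in Theorems~\ref{thm:main} and~\ref{thm:gap} are obtained by the probabilistic method.

\subsection{Related Work}

Direct sum properties are a standard tool for cell-probe lower bounds. P\v{a}tra\c{s}cu and Thorup proved them for predecessor search~\cite{PT06} and for bounds obtained by the richness method~\cite{PT09}, and Wang and Yin extended the latter to certificates~\cite{WY14}. Direct sums are known to fail for Boolean circuits~\cite{Uhl74}, branching programs~\cite{Pot17}, border rank~\cite{Sch81} and tensor rank~\cite{Shi19}. We know of no earlier counterexample against general cell-probe data structures.

The closest work to Theorem~\ref{thm:mass} is the data structure for thin matrix products of Alman and Vassilevska Williams~\cite{AV26}. For $m\ge n^{18}$, it stores the product of an $m\times n$ and an $n\times m$ matrix in $O(m^2/n^{0.063})$ words, and returns any entry in $O(n^{0.437})$ time. They obtain some polynomial saving for every positive query exponent whenever $n\le m^{0.12}$, and Majdoddin~\cite{Maj26} extended this to $n\le m^{0.172}$. If we regard the columns of the second matrix as copies, these results already mass-produce linear problems with enough queries. Theorem~\ref{thm:mass} needs many more copies and makes no claim about preprocessing time. In return it covers every polynomial $m\ge n$, and at query exponent $0.437$ it saves a factor of nearly $(m/n)^{0.437}$. Our Lemma~\ref{lem:filter} is modeled on their use of Sch\"onhage's identity~\cite{Sch81}, in which some terms are summed in advance and the others are evaluated by the query.

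Lemma~\ref{lem:block} is the row sparsification of~\cite{HLYZZ25}. The same telescoping trick appears in the local sampling of parity~\cite{Bab87} and in randomized encodings~\cite{AIK06}. Our lower bounds follow Viola~\cite{Vio12} in running the query algorithms on random memories. Sparse changes to the answers were used against codes in~\cite{GM07,LV12}. The counting arguments go back to Valiant~\cite{Val77} and Miltersen~\cite{Mil93}, and we took the idea of counting only on a small submatrix from Goldreich and Tal~\cite{GT18}.

\section{Technical Overview}

\subsection{One checksum for many copies}

In Theorem~\ref{thm:main}, the input is a codeword of a binary linear code with $r$ parity checks, and a query asks for one of its bits. Writing down the codeword wastes exactly $r$ bits. The codeword starts with a part $y$ that we call its \defn{head}. The checks say that an $r$-bit linear hash $\Lambda y$ equals a certain linear function of the remaining bits. We could drop $r$ of those bits if we had access to $\Lambda y$, but storing $\Lambda y$ costs the same $r$ bits.

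For $k$ copies with heads $y^1,\dots,y^k$, we store just one checksum $g=\sum_j\alpha^j\Lambda y^j$, computed in the field of size $2^r$. It determines $\Lambda y^i$ once the other heads are known. Recovering $\Lambda y^i$ in this way is a long computation, but a long sum can be spread over many queries. If the parity of a block of $\ell$ bits is a sum of $\ell$ bits that are already stored, then the block fits in $\ell-1$ bits, and each of its bits costs three probes.

We therefore build the rest of the codeword out of blocks. For each offset $d\neq0$, one family of blocks is shaped to carry the computation of $\alpha^d\Lambda y^{i+d}$. There is no family for $d=0$. Each copy thus has room to hash every head except its own.

\subsection{One copy on its own}

We must show that no data structure can use these blocks for the copy's own head. We fix all but a tiny random fraction of the memory bits, so that no query is likely to read two free bits. The data structure then behaves like an affine map, however adaptive it is, and each free bit toggles a sparse set of answers. If the redundancy is $R$, the syndromes of these sparse sets span at most about $R$ dimensions.

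On the other hand, $2r$ sparse sets can be described in $O(rkT\log r)$ bits, while their syndromes can contain $2r^2$ random bits. By a union bound, the syndromes span almost all $r$ dimensions. This count does not scale to $k$ copies, which have $k$ times as many checks but the same random coefficients.

\subsection{Superimposing linear queries}

For Theorem~\ref{thm:mass}, consider a table $G$ indexed by a grid $[b]^L$, and vectors $f_1,\dots,f_L\in\F_2^b$. We want the inner product of $f_l$ with each line of $G$ in direction $l$. Put $F(v)=\sum_lf_l(v_l)$. On a line in direction $l$, the function $F$ equals $f_l$ plus a known constant. So each inner product follows from a line sum of $FG$ and a line sum of $G$, and two tables serve all $L$ vectors.

A line sum can be stored, or computed with $b$ probes. On a product of many grids we can make this choice separately in each factor, which gives the trade-off. Finally, lines in different directions overlap, so they cannot yet hold independent inputs. A code with many disjoint recovery sets removes this obstacle.

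\section{Blocks with a Known Parity}

Logarithms are in base two. An \defn{augmented data structure} for a problem with input set $\X$ consists of a finite set $\A$, an injective encoding $\X\times\A\to\{0,1\}^s$, and a decision tree for each query. The tree reads bits of the encoding of $(x,a)$ and returns the answer for $x$. The redundancy is $s-\log|\X|-\log|\A|$. This definition covers arrays of every length and alphabet. Our upper bounds take $|\A|=1$.

Both counterexamples use the following lemma.

\begin{lemma}\label{lem:block}
Suppose a block $(x_1,\dots,x_\ell)\in\F_2^\ell$ always has parity $a_1+\dots+a_\ell$, where each $a_j$ is either the constant $0$ or a bit stored at a fixed address. Then the block can be stored in $\ell-1$ further bits, so that each $x_j$ is a sum of at most three bits at fixed addresses.
\end{lemma}

\begin{proof}
Let $z_j=\sum_{i\le j}(x_i+a_i)$. Then $z_0=z_\ell=0$, so we only store $z_1,\dots,z_{\ell-1}$. We have $x_j=z_{j-1}+z_j+a_j$.
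\end{proof}

\section{The Cell-Probe Counterexample}

This section proves Theorem~\ref{thm:main}. We take $C$ large, so that $r$ is larger than any constant we need and $kT$ is a small fraction of $r/\log r$.

\subsection{The problem}

Let $n=r^7$ and $h=r^6$. We first fix a sparse matrix with no short kernel vector. Its existence is standard and is proved in Appendix~\ref{app:sparse}.

\begin{lemma}\label{lem:sparse}
There is $P\in\F_2^{h\times n}$ with at most six ones per column, such that $Py\ne0$ for every nonzero $y$ of weight at most $r^3$.
\end{lemma}

Let $\omega_c$ be the number of ones in row $c$ of $P$, and let $\Delta=\{d\in\mathbb Z:0<|d|<k\}$. We divide a string $x\in\F_2^N$ into the following parts.
\begin{itemize}
\item The \defn{head} $y\in\F_2^n$.
\item A \defn{relay block} of length $1+\omega_c$ for each $d\in\Delta$ and $c\in[h]$. We write $u_{d,c}$ for its parity.
\item A \defn{closing block} of length $r+|\Delta|h$ for each $e\in\{0,\dots,r-1\}$. We write $u'_e$ for its parity.
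\end{itemize}
The total length satisfies
\[
n\le N\le n+2k(h+6n)+r^2+2kn\le16kn\le r^8 .
\]

Let $\K=\F_{2^r}$, and choose $\alpha\in\K$ such that $1,\alpha,\dots,\alpha^{r-1}$ is a basis over $\F_2$. Since $2k-1\le r$, the powers $\alpha^d$ with $|d|<k$ are independent over $\F_2$. Given coefficients $\theta\in\K^h$, define $\xi(x)\in\K^h$ and the \defn{syndrome} $\sigma(x)\in\K$ by
\begin{equation}\label{eq:syndrome}
\xi(x)_c=(Py)_c+\sum_{d\in\Delta}\alpha^du_{d,c},
\qquad
\sigma(x)=\sum_{c=1}^h\theta_c\,\xi(x)_c+\sum_{e=0}^{r-1}\alpha^eu'_e .
\end{equation}
Both maps are $\F_2$-linear, and $\xi$ does not depend on $\theta$.

The problem $D$ has input set $\X=\{x:\sigma(x)=0\}$, and query $q\in[N]$ returns $x_q$. Whatever the other bits are, exactly one choice of the $r$ closing parities makes the syndrome zero. Hence $\OPT=N-r$, and the head of a uniform input is uniform on $\F_2^n$.

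It remains to choose $\theta$. Set
\[
W=64kT,\qquad\gamma=19W\lceil\log r\rceil .
\]
Call a vector in $\F_2^N$ \defn{useful} if it has weight at most $W$ and its head is nonzero.

\begin{lemma}\label{lem:condense}
There is $\theta\in\K^h$ such that the syndromes of any $4kr$ useful vectors with pairwise disjoint supports span more than $r-\gamma$ dimensions over $\F_2$.
\end{lemma}

\begin{proof}
Consider such vectors $v_1,\dots,v_{4kr}$. We first show that $2r$ of the vectors $\xi(v_i)$ are linearly independent over $\K$.

Any nonempty sum of the $v_i$ has a nonzero head $y$ of weight at most $4krW\le r^3$, so $Py\neq0$. The powers $\alpha^d$ with $|d|<k$ are independent over $\F_2$, so $\xi$ of this sum is nonzero. Thus the $\F_2$-span $V$ of the $\xi(v_i)$ has $2^{4kr}$ elements. Let $\kappa$ be the dimension of their $\K$-span. An element of the $\K$-span is determined by some fixed $\kappa$ of its coordinates. By~\eqref{eq:syndrome}, each coordinate takes at most $2^{2k-1}$ values on $V$. Therefore $4kr\le(2k-1)\kappa$, and $\kappa\ge2r$.

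Now choose $\theta$ uniformly at random. Fix $2r$ vectors of weight at most $W$ whose images under $\xi$ are independent over $\K$. Their syndromes are independent and uniform in $\K$. There are at most $2^{\gamma r}$ subspaces of codimension $\gamma$ over $\F_2$, and each contains all $2r$ syndromes with probability $2^{-2\gamma r}$. So the syndromes span at most $r-\gamma$ dimensions with probability at most $2^{-\gamma r}$. The number of such tuples of vectors is at most $(N+1)^{2rW}\le2^{18rW\log r}<2^{\gamma r}$. Hence some $\theta$ works for all of them.
\end{proof}

We fix this $\theta$ from now on.

\subsection{Storing many copies}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Let $x^1,\dots,x^k\in\X$ be the inputs. We mark their heads and parities with the same superscripts, and put $y^j=0$ for $j\notin[k]$. Write $\Lambda y=\sum_c\theta_c(Py)_c$. We store three things explicitly:
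\begin{itemize}
\item the heads $y^1,\dots,y^k$;
\item the $r$ bits of the checksum $g=\sum_{j=1}^k\alpha^j\Lambda y^j$;
\item the bit $b^i_{d,c}=u^i_{d,c}+(Py^{i+d})_c$, for every $i\in[k]$, $d\in\Delta$ and $c\in[h]$.
\end{itemize}

The parity of a relay block is $u^i_{d,c}=b^i_{d,c}+(Py^{i+d})_c$, a sum of at most $1+\omega_c$ stored bits. Lemma~\ref{lem:block} stores the block in $\omega_c$ further bits. Together with $b^i_{d,c}$, it occupies exactly its own length.

For the closing blocks, we substitute this expression for $u^i_{d,c}$ into $\sigma(x^i)=0$:
\[
\sum_e\alpha^eu'^{\,i}_e
=\sum_{|d|<k}\alpha^d\Lambda y^{i+d}+\sum_{d\in\Delta}\sum_c\alpha^d\theta_cb^i_{d,c}
=\alpha^{-i}g+\sum_{d\in\Delta}\sum_c\alpha^d\theta_cb^i_{d,c}.
\]
The second equality holds because $|j-i|<k$ for every $j\in[k]$. The right side is a fixed $\F_2$-linear function of $r+|\Delta|h$ stored bits. So each closing parity is the sum of a fixed subset of these bits, and Lemma~\ref{lem:block} stores each closing block in one bit less than its length.

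Each copy therefore occupies $N-r=\OPT$ bits, and $g$ adds $r$ bits in total. A head bit costs one probe, and any other bit costs at most three.
\end{proof}

\subsection{Lower bound for one copy}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Consider an augmented data structure with $s$ bits of memory, redundancy $R$, and decision trees of depth at most $T$. We may assume $R\le r$. We only use that it correctly stores at least half of the pairs in $\X\times\A$. By fixing the random tape, the bound therefore also holds for constructions that use free public randomness and succeed with probability $1/2$.

Let $E\subseteq\{0,1\}^s$ be the set of encodings of these pairs, so $|E|\ge2^{s-R-1}$. Running all trees on an arbitrary memory defines a map $f:\{0,1\}^s\to\F_2^N$ with $f(E)\subseteq\X$. Let $z$ be uniform on $E$, and let $y$ be the head of $f(z)$. Each value of $y$ has probability at most $2\cdot2^{-n}$, so its entropy is $H(y)\ge n-1$.

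Independently of $z$, put each memory position into a set $I$ with probability
\[
p=16kr/n .
\]
Let $Q$ be the subcube of memories that agree with $z$ outside $I$. As a random variable, $Q$ records $I$ and $z_{\bar I}$.

\paragraph{An affine approximation.}
On all points of $Q$, the tree for query $q$ follows the same path until it reads a position in $I$. Call this position $j(q)$, if there is one. For $z'\in Q$, let $\tilde f_q(z')$ be the value of $f_q$ after all bits of $z'$ in $I$, other than $j(q)$, are set to zero. This value depends on at most one free bit. Hence
\[
\tilde f(z')=x_0+\sum_{j\in I}z'_jv_j\qquad(z'\in Q),
\]
where $x_0$ and the vectors $v_j$ are determined by $Q$. The support of $v_j$ lies in $\{q:j(q)=j\}$, so these supports are pairwise disjoint.

If tree $q$ reads at most one position of $I$ on $z'$, then $\tilde f_q(z')=f_q(z')$. Call $z'$ \defn{clean} if no tree reads two positions of $I$ on it. Given $z$, each tree reads a fixed set of at most $T$ positions, so it reads two positions of $I$ with probability at most $T^2p^2$. Using $N\le16kn$, we get
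\begin{equation}\label{eq:clean}
\Pr[z\text{ is not clean}]\le NT^2p^2\le\frac{2^{12}k^3T^2}{r^5}\le\frac1{64T^2}.
\end{equation}

Let $\rho(Q)$ be the dimension over $\F_2$ of the span of the syndromes $\sigma(v_j)$, $j\in I$. The next two claims bound it from opposite sides.

\begin{claim}\label{clm:upper}
$\Pr[z\text{ is clean and }\rho(Q)>r-\gamma]\le2^{R+1-r+\gamma}$.
\end{claim}

\begin{proof}
Fix $I$. A clean point $z'\in E\cap Q$ satisfies $\sigma(x_0)+\sum_jz'_j\sigma(v_j)=0$. This system has at most $2^{|I|-\rho(Q)}$ solutions in $Q$. There are $2^{s-|I|}$ subcubes, so at most $2^{s-r+\gamma}$ points of $E$ belong to the event. Now divide by $|E|$.
\end{proof}

\begin{claim}\label{clm:lower}
$\Pr[\rho(Q)>r-\gamma]\ge1/(32T^2)$.
\end{claim}

\begin{proof}
Let $X$ be the number of useful vectors among the $v_j$. By Lemma~\ref{lem:condense}, it suffices to show that $\Pr[X\ge4kr]\ge1/(32T^2)$.

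We first show that $y$ has large entropy given $Q$. For fixed $I$, the chain rule gives
\[
H(z_{\bar I}\mid y)\ge\sum_{j\notin I}H(z_j\mid z_1,\dots,z_{j-1},y).
\]
Averaging over $I$ yields Shearer's inequality, $\E_IH(z_{\bar I}\mid y)\ge(1-p)H(z\mid y)$. Also $H(z\mid y)=H(z)-H(y)$ and $H(z_{\bar I})\le|\bar I|$. Therefore
\begin{align*}
H(y\mid Q)&=H(y)+\E_I\big[H(z_{\bar I}\mid y)-H(z_{\bar I})\big]\\
&\ge pH(y)-(1-p)\big(s-H(z)\big)\\
&\ge p(n-1)-R-1\ \ge\ 16kr-r-2 .
\end{align*}

Let $J\subseteq I$ be the set of $j$ for which $v_j$ has a nonzero head. Given $Q$, the head $y$ is determined by $z_J$ and the error vector $f(z)+\tilde f(z)$. Each coordinate of the error vector is nonzero with probability at most $T^2p^2\le1/2$. So its entropy is at most
\[
NT^2p^2\log\frac{e}{T^2p^2}=O\Big(\frac{\log r}{r^2}\Big)\le1,
\]
where we used the middle inequality of~\eqref{eq:clean}. It follows that
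\[
\E|J|\ge H(y\mid Q)-1\ge12kr .
\]

The total weight of the $v_j$ is at most the number of trees that read a position of $I$ on $z$. Its expectation is at most $NTp\le256k^2Tr=4krW$. So the expected number of $v_j$ of weight greater than $W$ is at most $4kr$, and $\E X\ge8kr$.

Finally, $X$ is at most the number of positions of $I$ read on $z$ by the $n$ head queries. Given $z$, that number is binomial with mean at most $nTp=16krT$. Hence $\E X^2\le2(16krT)^2$. The Paley--Zygmund inequality gives
\[
\Pr[X\ge4kr]\ge\Pr\big[X\ge\tfrac12\E X\big]\ge\frac{(\E X)^2}{4\,\E X^2}\ge\frac1{32T^2}.\qedhere
\]
\end{proof}

\paragraph{Combining the two bounds.}
By~\eqref{eq:clean} and Claim~\ref{clm:lower}, the event in Claim~\ref{clm:upper} has probability at least $1/(64T^2)$. Thus $2^{R+1-r+\gamma}\ge1/(64T^2)$, and
\[
R\ge r-\gamma-2\log T-7\ge r-CkT\log r .\qedhere
\]
\end{proof}

\section{Mass Production of Linear Problems}

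We now prove Theorems~\ref{thm:mass} and~\ref{thm:gap}. The notation in this section is independent of the previous one.

\subsection{Many filters on one table}

Fix integers $b\ge2$ and $L,\mu\ge1$. A \defn{line} with direction $l\in[L]$ is a set of $b$ points of $[b]^L$ that differ only in coordinate $l$. Let $\Omega=([b]^L)^\mu$. A \defn{color} is a tuple $l=(l_1,\dots,l_\mu)\in[L]^\mu$. A \defn{box} of color $l$ is a product $\lambda_1\times\dots\times\lambda_\mu\subseteq\Omega$, where $\lambda_j$ is a line with direction $l_j$.

The boxes of each color partition $\Omega$. For $v\in\Omega$, write $v(l)=(v_{1,l_1},\dots,v_{\mu,l_\mu})$. The map $v\mapsto v(l)$ identifies each box of color $l$ with $[b]^\mu$.

\begin{lemma}\label{lem:filter}
Fix a function $f_l:[b]^\mu\to\F_2$, called a filter, for each color $l$. Let $\tau\in\{0,\dots,\mu\}$. A table $G:\Omega\to\F_2$ has a linear data structure with $2^\mu(L/b)^{\mu-\tau}|\Omega|$ bits that, given a box $\lambda$ of any color $l$, returns
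\[
\sum_{v\in\lambda}f_l(v(l))\,G(v)
\]
using at most $2^\mu b^\tau$ probes.
\end{lemma}

\begin{proof}
For $A\subseteq[\mu]$ and a color $l$, define
\[
F_{A,l}(v)=\sum_{l':\ l'_j\ne l_j\text{ for all }j\notin A}f_{l'}(v(l')).
\]
In the sum of $F_{A,l}(v)$ over all $A$, the term of $l'$ occurs $2^{|\{j\,:\,l'_j\neq l_j\}|}$ times. This count is odd only for $l'=l$. Hence
\[
f_l(v(l))=\sum_{A\subseteq[\mu]}F_{A,l}(v),
\]
and it suffices to compute $\sum_{v\in\lambda}F_{A,l}(v)G(v)$ for each $A$. Two properties are immediate from the definition:
\begin{enumerate}[label=(\roman*)]
\item $F_{A,l}$ does not depend on $l_j$ for $j\in A$;
\item $F_{A,l}(v)$ does not depend on the coordinate $v_{j,l_j}$ for $j\notin A$.
\end{enumerate}

For each $A$, fix a set $B\subseteq[\mu]$ of size $\tau$, with $B\subseteq A$ if $|A|\ge\tau$ and $B\supseteq A$ otherwise. A \defn{$B$-face} is a product whose $j$-th factor is a point of $[b]^L$ for $j\in B$, and a line for $j\notin B$. There are $(L/b)^{\mu-\tau}|\Omega|$ such faces, and every box is a disjoint union of $b^\tau$ of them. We store one bit for each $B$-face $\phi$.

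If $|A|\ge\tau$, then $\phi$ determines the directions $l_j$ for all $j\notin A$. By (i), it determines the function $F_{A,l}$. We store $\sum_{v\in\phi}F_{A,l}(v)G(v)$.

If $|A|<\tau$, we store $\sum_{v\in\phi}G(v)$. When $\phi$ lies in a box of color $l$, only coordinates $v_{j,l_j}$ with $j\notin A$ vary on $\phi$. By (ii), $F_{A,l}$ is constant on $\phi$, and the constant does not depend on $G$.

In both cases, one probe gives $\sum_{v\in\phi}F_{A,l}(v)G(v)$. The query adds these values over the $2^\mu$ sets $A$ and the $b^\tau$ faces of its box.
\end{proof}

\subsection{From one table to independent copies}

We need a code with many disjoint recovery sets, of the kind used for batch codes and private information retrieval~\cite{IKOS04,FVY15}. Appendix~\ref{app:code} recalls the Reed--Muller construction.

\begin{lemma}\label{lem:code}
For every $d\ge2$ and every sufficiently large power of two $a$, there is a binary linear code with $a^{d-1}$ message bits and length $a^d$ with the following property. For each message bit, there are $a^{d-1}$ pairwise disjoint sets of $a-1$ positions, such that the code bits in each set sum to that message bit.
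\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
Choose constants $b$ and $d$ with $3/\log b+c/(d-1)\le\eps$. We may assume that $n$ is large. Put
\[
\mu=\lceil\log_bn\rceil,\qquad L=\lceil m^{1/\mu}\rceil,\qquad\tau=\lceil(1-\beta)\mu\rceil,
\]
and let $a$ be the least power of two with $a^{d-1}\ge L^\mu$. Then $L\le b^c+1$ and $m\le L^\mu\le2^\mu m$. After padding with zeros, the inputs and the rows $M_q$ are functions on $[b]^\mu$.

\paragraph{Construction.}
We store $k_0=L^\mu b^{(L-1)\mu}$ copies, one for each box $\lambda$. For each color $l$, the inputs $x_\lambda$ of the boxes of that color form a table $X_l:\Omega\to\F_2$.

For each $v\in\Omega$, encode the message $(X_l(v))_l$, padded with zeros, by Lemma~\ref{lem:code}. Call the code bits $G_u(v)$ for $u\in[a^d]$. For each color $l$, there are disjoint sets $U_{l,1},\dots,U_{l,m}$ of size $a-1$ with
\[
X_l=\sum_{u\in U_{l,q}}G_u\qquad\text{for every }q\in[m].
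\]
Store each table $G_u$ by Lemma~\ref{lem:filter}. Its filter for color $l$ is $M_q$ if $u\in U_{l,q}$, and zero if there is no such $q$. Disjointness makes this well defined. For a box $\lambda$ of color $l$,
\[
\langle M_q,x_\lambda\rangle=\sum_{u\in U_{l,q}}\ \sum_{v\in\lambda}M_q(v(l))\,G_u(v),
\]
and each inner sum is one query to the structure for $G_u$.

\paragraph{Space and time.}
A query makes at most $a2^\mu b^\tau$ probes. The space per copy is
\[
\frac{a^d\,2^\mu(L/b)^{\mu-\tau}|\Omega|}{L^\mu|\Omega|/b^\mu}
=\frac{a^d}{L^\mu}\,2^\mu L^{\mu-\tau}b^\tau .
\]
We have $a^d/L^\mu\le2^{d-1}a$, $\ L^{\mu-\tau}\le2^\mu m^\beta$ and $b^\tau\le b^2n^{1-\beta}$. Moreover, $2^\mu\le2n^{1/\log b}$ and $a\le2(2^\mu n^c)^{1/(d-1)}$, so $a4^\mu=O(n^\eps)$. This gives both bounds for $k_0$ copies.

Since $L=O(1)$, we have $k_0\le n^K$ for a constant $K$. For $k\ge n^K$, we split the copies into groups of $k_0$ and pad the last group. This at most doubles the space.
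\end{proof}

\subsection{A nearly linear gap}

To rule out nonlinear data structures for one copy, we replace each answer by a block with that parity. The joint structure can then spread its probes over the block. A single copy has to produce each bit of the block with a small decision tree, and there are few such trees.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $c=\lceil2/\eps\rceil$, $\beta=1/c$ and $m=n^c$, with $n$ large. Apply Theorem~\ref{thm:mass} with error exponent $\beta/2$. For every $M\in\F_2^{m\times n}$, polynomially many copies can be stored in at most $n^2$ bits each, with at most $\ell=O(n^{1-\beta/2})$ probes per query. The bound $\ell$ does not depend on $M$.

For $M$ of rank $n$, define the following problem. An input consists of $m$ blocks of $\ell$ bits whose vector of parities equals $Mx$ for some $x\in\F_2^n$. A query returns one bit of the input. Thus $N=m\ell\in[n^c,n^{c+1}]$ and $\OPT=m(\ell-1)+n$.

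\paragraph{Many copies.}
Store the vectors $x$ of all copies by Theorem~\ref{thm:mass}. Each block parity is then a sum of at most $\ell$ stored bits, so Lemma~\ref{lem:block} stores the block in $\ell-1$ bits with three probes per query. The redundancy per copy is at most $n^2\le N^\eps$.

\paragraph{One copy.}
Let $T=\lfloor(\beta/4)\log n\rfloor=\Omega(\log N)$. For a list of $N$ decision trees of depth $T$ and a uniformly random memory $z$, let $\pi(z)\in\F_2^m$ be the vector of block parities of their outputs. Call a vector \defn{popular} if $\pi(z)$ equals it with probability at least $2^{-n-m/2}$. There are at most $2^{n+m/2}\le2^{3m/4}$ popular vectors.

Suppose the trees belong to an augmented data structure with $s$ bits and redundancy $R\le m/2$. For each $x$, at least $2^{m(\ell-1)}|\A|=2^{s-n-R}$ memories have $\pi(z)=Mx$. In particular, every column of $M$ is popular.

For a fixed list of trees, a uniformly random $M$ has this property with probability at most $2^{-mn/4}$. The trees mention at most $N2^T$ memory positions, and renaming positions does not change which vectors are popular. So we need to consider at most $2^{N2^T\log(N2^{T+1})}$ lists. The exponent is $O(mn^{1-\beta/4}\log n)=o(mn)$. By a union bound, with probability $1-o(1)$ the matrix $M$ has rank $n$ and no list makes all its columns popular. For such $M$, we get $R>m/2\ge N^{1-\eps}$.
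\end{proof}

\section{Discussion and Open Questions}

Conjecture~\ref{conj} would have allowed lower bounds for a composite data structure to be proved one component at a time. Theorem~\ref{thm:main} shows that any such argument has to use something about the components. It does not say that the known lower bounds for natural problems, such as rank and select~\cite{PV10}, fail to add up.

\paragraph{Explicit counterexamples.}
Randomness enters Theorem~\ref{thm:main} through the sparse matrix $P$ and the coefficients $\theta$. Lemma~\ref{lem:condense} is a rigidity property of the parity-check matrix, and we do not know how to achieve it explicitly. Is there an explicit, or a natural, problem whose augmented redundancy is far from additive?

\paragraph{Large redundancy with word probes.}
The lower bound in Theorem~\ref{thm:gap} counts decision trees, and it stops at a small multiple of $\log N$ bit probes. Theorem~\ref{thm:main} handles polynomially many word probes, but its redundancy is a small power of $N$. Can the gap between $N^{1-\eps}$ and $N^\eps$ be achieved with $\Theta(\log N)$-bit words?

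\paragraph{The limits of mass production.}
We do not know whether the trade-off in Theorem~\ref{thm:mass} is optimal. In particular, can many copies of every linear problem be stored in $n^{1+\eps}$ bits each, with $n^\eps$ probes per query? It would also be useful to reduce the exponent $K$, which our proof makes exponential in $c/\eps$.

\appendix

\section{Proof of Lemma~\ref{lem:sparse}}\label{app:sparse}

Let each column of $P$ be the sum of six independent, uniformly random unit vectors in $\F_2^h$. A given set of $j$ columns sums to zero only if its $6j$ unit vectors can be split into equal pairs. There are at most $(6j)^{3j}$ pairings, and each consists of equal pairs with probability $h^{-3j}$. With $n=r^7$ and $h=r^6$, the probability that some nonempty set of at most $r^3$ columns sums to zero is at most
\[
\sum_{j=1}^{r^3}n^j\Big(\frac{6j}{h}\Big)^{3j}\le\sum_{j\ge1}\Big(\frac{216}{r^2}\Big)^j,
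\]
which is less than $1$ for $r\ge21$.\qed

\section{Proof of Lemma~\ref{lem:code}}\label{app:code}

The polynomials over $\F_a$ in $d$ variables with total degree at most $a-2$ form a space of dimension $\binom{a-2+d}{d}$. This is at least $a^{d-1}$ when $a$ is large. Distinct such polynomials define distinct functions on $\F_a^d$. So there are $a^{d-1}$ points at which their values can be prescribed freely, by a linear interpolation map.

Fix an $\F_2$-linear map $\psi:\F_a\to\F_2$ with $\psi(1)=1$. To encode a message, interpolate a polynomial $g$ that takes the message bits as its values at these points, and output $\psi(g(u))$ for every $u\in\F_a^d$. This encoding is linear over $\F_2$, and each message bit appears at its own point.

We have $\sum_{t\in\F_a}t^j=0$ for $0\le j\le a-2$, so $g$ sums to zero on every affine line. Hence a message bit is the sum of the other $a-1$ code bits on any line through its point. There are $(a^d-1)/(a-1)\ge a^{d-1}$ such lines, and they are disjoint apart from that point.\qed

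\end{document}
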